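\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\small

\title{\bf An operator form of the slicing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize The slicing theorem says that the inverse covariance matrix of a
convex body in $\R^n$ and the Hessian of its canonical (Cheng--Yau) barrier have
the same determinant, up to a factor $C^n$. We determine how far these two
quadratic forms can be from each other. Their relative eigenvalues
$\lambda_1\gr\cdots\gr\lambda_n$ satisfy
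$$\lambda_k\ls C(n/k)^2\quad\hbox{and}\quad \lambda_{n+1-k}\gr c(k/n)^2,$$
and both bounds are attained, up to a factor $\log^2n$, by unconditional bodies.
In particular, neither form dominates an absolute multiple of the other.
\end{abstract}

\section{Introduction}

Write $\Cov(K)$ for the covariance matrix of the uniform probability measure on
a convex body $K$ in $\R^n$. The isotropic constant of $K$ is the affine invariant
\begin{equation}L_K=\det\Cov(K)^{\frac1{2n}}\,|K|^{-\frac1n}.\end{equation}
It is bounded from below by a positive absolute constant, and Bourgain's slicing
problem asked for an absolute upper bound. For many years the best estimates were
$O(\sqrt[4]n\log n)$, by Bourgain \cite{Bou}, and $O(\sqrt[4]n)$, by Klartag
\cite{Kl1}. Giannopoulos, Paouris and Vritsiou \cite{GPV} reduced any improvement
of the exponent to an estimate for $L_q$-centroid bodies. The problem was solved by
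Klartag and Lehec \cite{KL1}, using a bound of Guan \cite{Gu}. Since then, the
Kannan--Lov\'asz--Simonovits conjecture has been proved, first for quadratic forms
\cite{Le} and then in general \cite{BKL,SZ}, and the preprint \cite{OA} shows that
simplices maximize $L_K$.

The slicing theorem identifies the determinant of $\Cov(K)$. Here we ask to what
extent it can be upgraded to a statement about the matrix itself. A natural object
to compare with is the {\it canonical barrier} $f_K$, which comes from the
Cheng--Yau solution of the Monge--Amp\`ere equation on the cone over $K$, and whose
definition involves no measure on $K$. Two related functions on $\inte K$ are the
{\it entropic barrier} and the {\it universal barrier},
\begin{equation}\label{eq:barriers}
e_K(x)=\sup_{\theta\in\R^n}\Big\{\langle\theta,x\rangle-\log\int_Ke^{\langle\theta,z\rangle}dz\Big\},
\qquad u_K(x)=\log|(K-x)^{\circ}|.
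\end{equation}
At the barycenter $b$ of $K$ we have $D^2e_K(b)=\Cov(K)^{-1}$. Moreover,
$\det D^2f_K(b)^{\frac1{2n}}\simeq|K|^{-\frac1n}$ (see Section 3). So the slicing
theorem says exactly that $D^2e_K(b)$ and $D^2f_K(b)$ have comparable determinants.
This link between the isotropic constant and the Monge--Amp\`ere equation goes back
to Klartag \cite{Kl2}. Our first result compares all the eigenvalues, at every point.

\begin{theorem}\label{th:1}
Let $K$ be a convex body in $\R^n$, let $x\in\inte K$, and let $f_1,f_2$ be any two
of the barriers $f_K,e_K,u_K$. If $\lambda_1\gr\cdots\gr\lambda_n$ are the eigenvalues
of $D^2f_1(x)^{-1}D^2f_2(x)$, then for every $1\ls k\ls n$,
\begin{equation}\label{eq:main}
(\lambda_1\cdots\lambda_k)^{1/k}\ls C\Big(\frac nk\Big)^2\quad\hbox{and}\quad
(\lambda_{n+1-k}\cdots\lambda_n)^{1/k}\gr c\Big(\frac kn\Big)^2.
\end{equation}
\end{theorem}

The case $k=n$ contains the slicing theorem. For every $\delta\in(0,1)$, the three
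Hessians are equivalent on a subspace of codimension at most $\delta n$, with
constants that are polynomial in $\delta$ and independent of $n$.

For products of simplices and balls, or more generally when one only looks at the most
symmetric examples, no exceptional directions appear, and one could hope that they never do.
Our second and main result shows that they occur on both sides, and essentially in the
largest number that Theorem \ref{th:1} allows.

\begin{theorem}\label{th:2}
There exist absolute constants $c,C>0$ with the following property: if $n\gr2$ and
$1\ls k\ls cn/\log n$, then there is an unconditional convex body $K$ in $\R^n$ such
that the eigenvalues $\lambda_1\gr\cdots\gr\lambda_n$ of $\Cov(K)\,D^2f_K(0)$ satisfy
\begin{equation}
\lambda_k\gr c\Big(\frac{n}{k\log n}\Big)^2\quad\hbox{and}\quad
\lambda_{n+1-k}\ls C\Big(\frac{k\log n}{n}\Big)^2.
\end{equation}
\end{theorem}

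Theorem \ref{th:1} is proved in Section 3. It holds for any two barriers which are
strongly self-concordant in the sense of Laddha, Lee and Vempala \cite{LLV}.
Estimating volumes through the Jacobian of a gradient map is Klartag's method
\cite{Kl1}, developed further in \cite{KM}, and Klartag and Lehec \cite{KL2} have
already derived the slicing theorem from a bound on third moments by a change of
variables. Section 3 applies these ideas to restrictions of a general barrier to
subspaces.

Theorem \ref{th:2} is proved in Sections 4 and 5. The closest earlier result that we
know is Klartag's counterexample \cite{Kl2} to a conjecture of Kuperberg, which in our
language separates $D^2u_K$ from $D^2e_K$ in one direction. From it we borrow the idea
of truncating a body in a way that hardly changes its volume. The canonical barrier
has no explicit formula, so we have to show by the maximum principle that it does
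react to such a truncation. We also have to construct a truncation of the opposite
kind, which changes the volume but is ignored by the canonical barrier.

We should be plain about the scope of these results. They give no new bound for $L_K$,
and they fall short of the central questions that remain open in this area, such as
the sharp bound for symmetric bodies or the infimum convolution conjecture of
\cite{LW}. We also do not know whether the logarithms in Theorem \ref{th:2} can be
removed.

\section{Notation and preliminaries}

The symbol $|\cdot|$ stands for volume in the appropriate dimension, $A^\circ$ for the
polar body, and $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. Absolute positive
constants are denoted by $c,C,C_1,\ldots$, and $a\simeq b$ means that $ca\ls b\ls Ca$.
For a positive definite matrix $g$ we put $\|h\|_g=\langle gh,h\rangle^{1/2}$. We shall
use the Blaschke--Santal\'o and Bourgain--Milman inequalities \cite{BM}: every
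symmetric convex body $A$ in $\R^k$ satisfies $(|A|\,|A^\circ|)^{1/k}\simeq1/k$.

\subsection{Barriers}

Let $f$ be a smooth function on $\inte K$ which tends to $+\infty$ at the boundary and
has positive definite Hessian $g=D^2f$. We call $f$ a {\it $(\kappa,\nu)$-barrier} if,
at every point and for every $h\in\R^n$,
\begin{equation}\label{eq:S}
\|g^{-1/2}(\partial_hg)g^{-1/2}\|_{\rm HS}\ls2\kappa\|h\|_g
\end{equation}
and
\begin{equation}\label{eq:B}
\langle\nabla f,h\rangle^2\ls\nu\|h\|_g^2.
\end{equation}
Both conditions pass to restrictions to affine subspaces. Condition \eqref{eq:B} says
that $e^{-f/\nu}$ is concave, and hence
\begin{equation}\label{eq:half}
f(x+h)\ls f(x)+\nu\log2\quad\hbox{whenever }x\in\inte K,\ x+2h\in K.
\end{equation}
Condition \eqref{eq:S} with $\kappa=1$ implies self-concordance. It therefore has two
standard consequences (see \cite[Chapter 2]{NN}): the ellipsoid
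$\{x+h:\|h\|_{g(x)}<1\}$ lies in the domain of $f$, and
\begin{equation}\label{eq:growth}
f(x+h)-f(x)-\langle\nabla f(x),h\rangle\gr\|h\|_{g(x)}-\log(1+\|h\|_{g(x)}).
\end{equation}

\subsection{The entropic and universal barriers}

Letwin \cite{Le} proved that $\Var\langle MX,X\rangle\ls C\|M\|_{\rm HS}^2$ for every
symmetric matrix $M$ and every centered log-concave random vector $X$ with identity
covariance. For a unit vector $\theta$, take $M={\mathbb E}\langle X,\theta\rangle X\otimes X$.
The Cauchy--Schwarz inequality then gives $\|M\|_{\rm HS}\ls C$. In other words, the
logarithmic Laplace transform of any log-concave function satisfies \eqref{eq:S} with
an absolute constant $\kappa$. This applies to
$$u_K(x)=\log\frac1{n!}\int_{\R^n}e^{\langle x,y\rangle-h_K(y)}dy,$$
where $h_K$ is the support function of $K$. It also applies to $e_K$, because
\eqref{eq:S} is invariant under the Legendre transform. Both $e_K$ and $u_K$ satisfy
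\eqref{eq:B} with $\nu=n$; see \cite{BE,Ch} and \cite{LY} respectively.

\subsection{The canonical barrier}

Let $V=\{(s,sx):s>0,\ x\in\inte K\}\subset\R^{n+1}$. We use the following theorem,
which is due to Cheng--Yau \cite{CY} and Calabi \cite{Ca}; see \cite{Fox,Hi} for this
formulation. There is a unique smooth convex function $F$ on $V$ such that
\begin{equation}\det D^2F=e^{2F},\qquad F\to+\infty\ \hbox{at }\partial V,\qquad
F(tX)=F(X)-(n+1)\log t,\end{equation}
and the Riemannian metric $G=D^2F$ has nonpositive Ricci curvature. The canonical
barrier of $K$ is $f_K(x)=F(1,x)$. By uniqueness, it is invariant under the orthogonal
symmetries of $K$.

Raise indices with $G$. Differentiating the equation and the homogeneity relation
gives $F^p{}_{pq}=2F_q$, $F^q=-X^q$ and $F_{ijq}X^q=-2F_{ij}$. Hence the Ricci tensor is
$$\tfrac14\big(F_{ipq}F_j{}^{pq}-F^p{}_{pq}F_{ij}{}^q\big)=\tfrac14F_{ipq}F_j{}^{pq}-F_{ij},$$
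and its nonpositivity is \eqref{eq:S} with $\kappa=1$. Since also
$F^qF_q=G(X,X)=n+1$, the function $f_K$ is a $(1,n+1)$-barrier.

At $s=1$ we have $\det D^2f_K=G^{ss}\det G$, where $G^{ss}$ is the entry of $G^{-1}$
corresponding to the variable $s$. The unit ellipsoid of $G$ centered at $(1,x)$ lies in
$\{s\gr0\}$, so $G^{ss}\ls1$. The Cauchy--Schwarz inequality gives
$G^{ss}\gr1/G(X,X)$. Therefore,
\begin{equation}\label{eq:MA}
\frac{e^{2f_K}}{n+1}\ls\det D^2f_K\ls e^{2f_K}.
\end{equation}

\section{Volume estimates and the proof of Theorem \ref{th:1}}

Fix $x\in\inte K$ and a $k$-dimensional subspace $E$, and set
$$M_E=\{h\in E:x\pm h\in\inte K\}.$$
This set does not depend on any barrier. The next proposition shows that it determines
the Hessian determinant of every barrier on $E$, up to a factor $(C\nu/k)^{2k}$.

\begin{proposition}\label{prop:vol}
Let $f$ be a $(\kappa,\nu)$-barrier on $K$, with $\nu\gr n$. Put
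$$\varphi(h)=f(x+h)+f(x-h)-2f(x),\qquad A=\{h\in M_E:\varphi(h)\ls k\},$$
and $\sigma=\det(D^2f(x)|_E)^{\frac1{2k}}$. Then
\begin{equation}\label{eq:vol}
c_\kappa\ls\sigma|A|^{1/k}\ls C_\kappa\quad\hbox{and}\quad
c_\kappa\ls\sigma|M_E|^{1/k}\ls C_\kappa\frac\nu k,
\end{equation}
where $c_\kappa,C_\kappa>0$ depend only on $\kappa$.
\end{proposition}

\noindent{\it Proof.} The products in \eqref{eq:vol} do not depend on the Euclidean
structure of $E$. We choose it so that $D^2\varphi(0)$ is the identity, and then
$\sigma=1/\sqrt2$. Write $H=D^2\varphi=g_++g_-$, where $g_\pm(h)=D^2f(x\pm h)|_E$.
Since $H\gr g_\pm$, condition \eqref{eq:S} gives
$$\|H^{-1/2}(\partial_vH)H^{-1/2}\|_{\rm HS}\ls2\kappa(\|v\|_{g_+}+\|v\|_{g_-})\ls3\kappa\|v\|_H.$$
Hence $|\partial_v\log\det H|\ls3\kappa\sqrt k\,\|v\|_H$. Integrating along $[0,h]$
and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:det}
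|\log\det H(h)|\ls3\kappa\sqrt k\Big(\int_0^1\langle H(th)h,h\rangle\,dt\Big)^{1/2}
=3\kappa\sqrt{k\langle\nabla\varphi(h),h\rangle}.
\end{equation}

The function $\varphi$ is even, nonnegative and convex, and it tends to $+\infty$ at
$\partial M_E$. So $\nabla\varphi:M_E\to E$ is a diffeomorphism, and its inverse is the
gradient of the Legendre transform $\varphi^*\gr0$. Let $A^*=\{\varphi^*\ls k\}$.

If $h\in\frac12A$ then, by convexity,
$\langle\nabla\varphi(h),h\rangle\ls\varphi(2h)-\varphi(h)\ls k$. It follows that
$\nabla\varphi(h)\in A^*$ and, by \eqref{eq:det}, that $\det H(h)\gr e^{-3\kappa k}$.
Thus $|A^*|\gr(2e^{3\kappa})^{-k}|A|$. Similarly, if $y\in\frac12A^*$ and
$h=\nabla\varphi^*(y)$, then $\langle y,h\rangle\ls\varphi^*(2y)-\varphi^*(y)\ls k$.
So $h\in A$ and $\det D^2\varphi^*(y)=1/\det H(h)\gr e^{-3\kappa k}$. Thus
$|A|\gr(2e^{3\kappa})^{-k}|A^*|$.

On the other hand, $kA^\circ\subseteq A^*\subseteq2kA^\circ$. The second inclusion
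follows from $\langle y,h\rangle\ls\varphi(h)+\varphi^*(y)$. The first holds because
$\varphi(h)\gr k\|h\|_A$ outside $A$, where $\|\cdot\|_A$ is the norm with unit ball
$A$. Consequently $(|A|\,|A^*|)^{1/k}\simeq1$, and the first claim follows.

For the second claim, \eqref{eq:half} shows that $\varphi\ls2\nu\log2\ls 2\nu$ on
$\frac12M_E$. By convexity, $A\subseteq M_E\subseteq\frac{4\nu}kA$. $\hfill\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th:1}.} By Section 2, the three functions are
$(\kappa,n+1)$-barriers for an absolute constant $\kappa$. Let $E$ be spanned by the
eigenvectors that correspond to $\lambda_1,\ldots,\lambda_k$. Applying the second part
of \eqref{eq:vol} to $f_1$ and $f_2$, we obtain
$$(\lambda_1\cdots\lambda_k)^{\frac1{2k}}
=\frac{\det(D^2f_2(x)|_E)^{\frac1{2k}}\,|M_E|^{1/k}}{\det(D^2f_1(x)|_E)^{\frac1{2k}}\,|M_E|^{1/k}}
\ls C\,\frac nk.$$
Exchanging $f_1$ and $f_2$ gives the other inequality. $\hfill\Box$

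\medskip

If $x$ is the barycenter of $K$ and $E=\R^n$, then $2^{-n}|K|\ls|M_E|\ls|K|$ by
\cite{MP}. So \eqref{eq:vol} gives $\det D^2f_K(x)^{\frac1{2n}}\simeq|K|^{-1/n}$, as
stated in the introduction.

\section{Simple estimates for the canonical barrier}

We shall estimate values of $f_K$ with an additive error of order $\log n$. Everything
rests on \eqref{eq:MA} and on the following standard comparison principle.

\begin{lemma}\label{lem:comp}
Let $\Omega\subset\R^d$ be bounded, open and convex, and let $v,w\in C^2(\Omega)$ be
convex. Assume that $v\to+\infty$ at $\partial\Omega$, that
$\det D^2v\ls\alpha e^{2v}$ and that $\det D^2w\gr\beta e^{2w}$, where $\alpha,\beta>0$.
Then $w\ls v+\frac12\log(\alpha/\beta)$ in $\Omega$.
\end{lemma}

\noindent{\it Proof.} We may assume that $0\in\Omega$. For $t\in(0,1)$, the function
$w_t(x)=w(tx)+d\log t$ is bounded on $\Omega$ and satisfies the same inequality as $w$.
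So $v-w_t$ attains its minimum. At a minimum point $D^2v\gr D^2w_t\gr0$, and hence
$\alpha e^{2v}\gr\beta e^{2w_t}$. Let $t\to1$. $\hfill\Box$

\medskip

We write $a=\log\frac\pi2$ and $\psi(t)=a-\log\cos\frac{\pi t}2$. Note that
$\psi''=e^{2\psi}$ on $(-1,1)$.

\begin{lemma}\label{lem:rules}
Let $d\gr1$ and $\ell_d=\log(d+1)$. The canonical barrier has the following properties.
\begin{enumerate}
\item[{\rm(i)}] If $K\subseteq L\subset\R^d$, then $f_L\ls f_K+\ell_d/2$ on $\inte K$.
\item[{\rm(ii)}] If $K=K_1\times\cdots\times K_j\subset\R^d$, then
$|f_K(x)-\sum_if_{K_i}(x_i)|\ls j\ell_d/2$.
\item[{\rm(iii)}] If $K=[-R,R]^d$, then
$|f_K(x)-\sum_i(\psi(x_i/R)-\log R)|\ls\ell_d/2$.
\item[{\rm(iv)}] If $K\subseteq[-R,R]\times\R^d$ and $K_t=\{z:(t,z)\in K\}$, then
$$f_K(t,z)\gr f_{K_t}(z)-\log R-\ell_d/2\quad\hbox{for all }(t,z)\in\inte K.$$
\item[{\rm(v)}] Let $L\subset\R\times\R^d$ and $K\subset\R^d$ be convex bodies such that
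$\{r:(r,z)\in L\}$ has length at least $1$ for every $z\in K$. Then
$$f_K(z)\gr\min_rf_L(r,z)-C\ell_d\quad\hbox{for all }z\in\inte K.$$
\end{enumerate}
\end{lemma}

\noindent{\it Proof.} Parts (i)--(iii) follow directly from \eqref{eq:MA} and Lemma
\ref{lem:comp}. In (ii) and (iii) the lemma is applied twice, with the roles of the two
functions exchanged.

For (iv), let $g=D^2f_K$ and $v=f_K(t,\cdot)$. Then $\det D^2v=g^{tt}\det g$. The unit
ellipsoid of $g$ lies in $K$, so $g^{tt}\ls R^2$. Hence $\det D^2v\ls R^2e^{2v}$, and we
apply Lemma \ref{lem:comp} with $w=f_{K_t}$.

For (v), let $w(z)=\min_rf_L(r,z)$ for $z\in\inte K$. This function is convex, and it is
smooth by the implicit function theorem. Its Hessian is a Schur complement, so
$\det D^2w=\det D^2f_L/\partial_r^2f_L$, where the right hand side is evaluated at the
minimizer $r_0$. For one choice of sign we have $(r_0\pm\frac12,z)\in L$. Comparing
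\eqref{eq:half} and \eqref{eq:growth} at $r_0\pm\frac14$ shows that
$\partial_r^2f_L(r_0,z)\ls Cd^2$. Therefore $\det D^2w\gr cd^{-3}e^{2w}$, and we apply
Lemma \ref{lem:comp} with $v=f_K$. $\hfill\Box$

\medskip

We now consider the truncated cubes
\begin{equation}
Q(s)=\{y\in[-1,1]^m:\|y\|_1\ls s\},\qquad U(s)=f_{Q(s)}(0)\qquad(s>0).
\end{equation}
By Chebyshev's inequality, for $m\gr17$ we have
\begin{equation}\label{eq:cheb}
|Q(s)|\gr2^{m-1}\quad\hbox{for all }s\gr3m/5.
\end{equation}
So the truncation at $s=2m/3$ is almost invisible to the volume. The next lemma shows
that it changes the canonical barrier by an amount proportional to the dimension.

\begin{lemma}\label{lem:gap}
There is an absolute constant $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:gap}
U(s)\gr m(a+\varepsilon)\ \hbox{ for }0<s\ls2m/3,\qquad\hbox{while}\qquad U(m)\ls ma+\ell_m/2.
\end{equation}
\end{lemma}

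\noindent{\it Proof.} The second inequality is Lemma \ref{lem:rules}(iii). For the
first, let $\varepsilon=e^{-45}/37$ and $p(y)=\exp(45\|y\|_2^2/m)$, and consider
$$w(y)=\sum_{i=1}^m\psi(y_i)+\varepsilon m\,p(y).$$
Then $D^2w\gr{\rm diag}(\psi''(y_i)+90\varepsilon p(y))$. Since
$1/\psi''(t)=\frac4{\pi^2}\cos^2\frac{\pi t}2$ and $\frac{360}{\pi^2}\varepsilon p\ls1$ on
the cube, the inequality $\log(1+t)\gr t/2$ on $[0,1]$ yields
$$\log\det D^2w\gr2\sum_{i=1}^m\psi(y_i)+\frac{180}{\pi^2}\,\varepsilon p(y)\sum_{i=1}^m\cos^2\frac{\pi y_i}2.$$
On $Q(s)$ with $s\ls2m/3$, the last sum is at least $\sum_i(1-|y_i|)^2\gr m/9$. As
$20/\pi^2>2$, we get $\det D^2w\gr e^{2w}$ on $\inte Q(s)$. Lemma \ref{lem:comp} now gives
$U(s)\gr w(0)=m(a+\varepsilon)$. $\hfill\Box$

\section{Convex bodies with exceptional directions}

Throughout this section we assume that $m\gr m_0$, where the absolute constant
$m_0\gr17$ is so large that $\ell_m/2\ls\varepsilon m/4$ and $\varepsilon m>2$ for all
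$m\gr m_0$. We construct two unconditional bodies, each with a distinguished coordinate
$t$. We write $\Var(t)$ for the variance of this coordinate under the uniform measure.

\subsection{A truncation which only the barrier detects}

\begin{proposition}\label{prop:A}
For every $1\ls\tau\ls m/6$ there is an unconditional convex body $K_1\subset\R\times\R^m$
such that $(\tau+1,0)\in\inte K_1$ and
\begin{equation}
\Var(t)\gr cm^2,\qquad f_{K_1}(\tau+1,0)-f_{K_1}(0)\gr\varepsilon\tau-C\log m.
\end{equation}
\end{proposition}

\noindent{\it Proof.} Let $J=\lceil m/(3\tau)\rceil$, so that $J\ls m/(2\tau)$. By
\eqref{eq:gap}, $U(m-J\tau)-U(m)\gr\varepsilon m/2$. Hence there is a number
$s=m-j\tau\in[2m/3,m]$, with $0\ls j<J$, for which
\begin{equation}U(s-\tau)-U(s)\gr\frac{\varepsilon m}{2J}\gr\varepsilon\tau.\end{equation}
We define
$$K_1=\{(t,y):\|y\|_\infty\ls1,\ |t|+\|y\|_1\ls s+1\}.$$
This body contains $[-1,1]\times Q(s)$, so Lemma \ref{lem:rules}(i)--(iii) gives
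$f_{K_1}(0)\ls U(s)+C\log m$. Its section at $t=\tau+1$ is $Q(s-\tau)$, so Lemma
\ref{lem:rules}(iv) gives $f_{K_1}(\tau+1,0)\gr U(s-\tau)-C\log m$. This proves the
second claim.

By \eqref{eq:cheb}, the sections with $|t|\ls m/15$ have volume at least $2^{m-1}$, and
no section has volume larger than $2^m$. So the density of $t$ is bounded by $15/m$,
which implies that $\Var(t)\gr cm^2$. $\hfill\Box$

\subsection{A truncation which only the volume detects}

Here two blocks of coordinates, $x$ and $y$, share a common budget. The uniform measure
spends less on $y$ than the canonical barrier does, and so it has more left for $x$. A
suitably placed bound on $x$ will then constrain the uniform measure only.

\begin{proposition}\label{prop:B}
There are an absolute constant $\delta>0$ and an unconditional convex body
$K_2\subset\R\times\R^m\times\R^m$ such that $(\delta,0,0)\in\inte K_2$ and
\begin{equation}
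\Var(t)\ls C/m^2,\qquad f_{K_2}(\delta,0,0)-f_{K_2}(0)\ls C\log m.
\end{equation}
\end{proposition}

\noindent{\it Proof.} Let $\eta=\varepsilon/8$ and $\delta=\eta/30$, and put
$\rho(s)=1-\eta s/m$ and $\rho_0=\rho(3m/5)$. Note that $\rho_0-2\delta=\rho(2m/3)$. We define
$$K_2=\{(t,x,y):\|y\|_\infty\ls1,\ \|x\|_\infty\ls\rho(\|y\|_1),\ \|x\|_\infty+|t|\ls\rho_0\}.$$
By \eqref{eq:cheb}, the volume of the section at $t\in[-\rho_0,\rho_0]$ lies between
$\frac124^m(\rho_0-|t|)^m$ and $4^m(\rho_0-|t|)^m$. Hence $\Var(t)\ls C/m^2$.

For $0<s\ls m+1$ we set
$$\Phi(s)=m\big(a-\log\rho(s)\big)+U(s),$$
and we write $\Phi_*$ for the infimum of $\Phi$, which is finite by Lemma
\ref{lem:rules}(i). By Lemma \ref{lem:rules}(ii) and (iii), $\Phi(s)$ is within $C\log m$ of
the canonical barrier of $[-\rho(s),\rho(s)]^m\times Q(s)$ at the origin. From
\eqref{eq:gap} we see that $\Phi(s)\gr m(2a+\varepsilon)$ for $s\ls2m/3$, while
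$$\Phi(m)\ls2ma+2\eta m+\ell_m/2\ls m(2a+\varepsilon/2).$$
So there exists $s_*\gr2m/3$ with $\Phi(s_*)\ls\Phi_*+1$. Since
$\rho(s_*)+2\delta\ls\rho_0$, we have
$$[-2\delta,2\delta]\times[-\rho(s_*),\rho(s_*)]^m\times Q(s_*)\subseteq K_2.$$
Lemma \ref{lem:rules}(i)--(iii) then shows that
\begin{equation}\label{eq:up}f_{K_2}(\delta,0,0)\ls\Phi_*+C\log m.\end{equation}

To bound $f_{K_2}(0)$ from below, let $K'$ be the section of $K_2$ at $t=0$, and consider
the convex body
$$L=\{(r,x,y):0\ls r\ls m+1,\ \|y\|_\infty\ls1,\ \|y\|_1\ls r,\ \|x\|_\infty\ls\rho(r-1)\}.$$
If $(x,y)\in K'$, then $(r,x,y)\in L$ for all $r\in[\|y\|_1,\|y\|_1+1]$. By Lemma
\ref{lem:rules}(iv) and (v),
$$f_{K_2}(0)\gr f_{K'}(0)-C\log m\gr\min_rf_L(r,0,0)-C\log m.$$
For $0<r<m+1$, the section of $L$ at $r$ is $[-\rho(r-1),\rho(r-1)]^m\times Q(r)$. Also,
$m\log\frac{\rho(r-1)}{\rho(r)}\ls1$. So Lemma \ref{lem:rules}(ii)--(iv) gives
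$f_L(r,0,0)\gr\Phi(r)-C\log m$. It follows that $f_{K_2}(0)\gr\Phi_*-C\log m$, and
together with \eqref{eq:up} this completes the proof. $\hfill\Box$

\subsection{Proof of Theorem \ref{th:2}}

Let $m=\lfloor n/(4k)\rfloor$ and $\tau=C_1\log n$, where $C_1$ is a large absolute
constant chosen below. If the constant $c$ in the hypothesis $k\ls cn/\log n$ is small
enough, then $m\gr m_0$ and $\tau\ls m/6$. With $K_1$ and $K_2$ as in Propositions
\ref{prop:A} and \ref{prop:B}, we set
\begin{equation}K=K_1^k\times K_2^k\times[-1,1]^{n-k(3m+2)}.\end{equation}
This is an unconditional convex body in $\R^n$. For $i=1,2$, let $E_i\cong\R^k$ be spanned
by the distinguished coordinates of the $k$ copies of $K_i$, and let
${\bf 1}_i=(1,\ldots,1)\in E_i$.

The restriction of $f_K$ to $E_i$ is invariant under permutations and sign changes of the
coordinates. Hence $D^2f_K(0)|_{E_i}=\sigma_i^2\,{\rm Id}$ for some $\sigma_i>0$, and the
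convex body
$$A_i=\{h\in E_i:2(f_K(h)-f_K(0))\ls k\}$$
has the same symmetries. Since $f_K$ is even, Proposition \ref{prop:vol} shows that
\begin{equation}\label{eq:sigma}\sigma_i|A_i|^{1/k}\simeq1.\end{equation}

By Lemma \ref{lem:rules}(ii) and Proposition \ref{prop:A},
$$f_K((\tau+1){\bf 1}_1)-f_K(0)\gr k(\varepsilon\tau-C\log n)\gr k,$$
provided that $C_1$ is large enough. Thus $(\tau+1){\bf 1}_1\notin A_1$. By symmetry and
convexity, $h\in A_1$ implies that $\frac{\|h\|_1}k{\bf 1}_1\in A_1$. Therefore
$A_1\subseteq\{h:\|h\|_1\ls k(\tau+1)\}$, and so $|A_1|^{1/k}\ls2e(\tau+1)$. From
\eqref{eq:sigma} we get $\sigma_1\gr c/\log n$.

In the same way, Lemma \ref{lem:rules}(ii) and Proposition \ref{prop:B} give
$f_K(\delta{\bf 1}_2)-f_K(0)\ls Ck\log n$. By convexity, $\frac c{\log n}{\bf 1}_2\in A_2$.
So $A_2$ contains a cube of side $2c/\log n$, and \eqref{eq:sigma} shows that
$\sigma_2\ls C\log n$.

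Finally, $\Cov(K)$ is diagonal. Its entries are at least $cm^2$ on $E_1$ and at most
$C/m^2$ on $E_2$. Hence the quotient
$$\frac{\langle D^2f_K(0)h,h\rangle}{\langle\Cov(K)^{-1}h,h\rangle}$$
is at least $cm^2/\log^2n$ on $E_1\setminus\{0\}$ and at most $C\log^2n/m^2$ on
$E_2\setminus\{0\}$. Both subspaces have dimension $k$, and $m\simeq n/k$. The theorem
follows from the min-max principle. $\hfill\Box$

\end{document}
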